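\documentclass[11pt,a4paper]{article}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Cll}{\mathrm{Cl}_{\mathrm{loc}}(X)}
\newcommand{\Mol}{\mathrm{Mon}_{\mathrm{loc}}(X)}
\newcommand{\Grl}{\mathrm{Gr}_{\mathrm{loc}}(X)}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dom}{dom}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\N}{{\mathscr N}}
\newcommand{\Pow}{{\mathscr P}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\title{Intervals and sublattices of the local clone lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

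\begin{document}
\maketitle

Let $X$ be a countably infinite set. We describe the intervals and the
sublattices of the lattice of local clones on $X$. The intervals are the
lattices of closed subalgebras of those Polish algebras whose operations
satisfy a condition lying between continuity and uniform continuity. The
sublattices are the lattices which embed into the lattice of closed
subgroups of a Polish group, and this group can always be taken to be
$\Sym(X)$. This solves a problem of M.~Goldstern and M.~Pinsker. We also
answer in the negative Pinsker's question whether every lattice which is a
suborder of $\Pow(\omega)$ is such a sublattice, and we show that our
condition cannot be weakened to continuity.

\section{Background and the results}

\subsection{The local clone lattice}

Give $X$ the discrete topology and $\OO^{(n)}=X^{X^n}$ the topology of
pointwise convergence. The sum $\OO$ of these spaces, $n\geq 1$, is a Polish
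space. A \emph{clone} is a subset of $\OO$ containing the projections and
closed under composition. It is \emph{local} iff it is closed in $\OO$; the
local clones are precisely the polymorphism clones of relational structures
on $X$. They form a complete lattice $\Cll$.

We write $\Mol$ for the lattice of closed submonoids of $X^X$, and $\Grl$ for
the lattice of closed subgroups of $\Sym(X)$. Identifying a monoid with the
clone it generates makes $\Mol$ an interval of $\Cll$. The situation is less
clear for $\Grl$: a closed subgroup of $\Sym(X)$ need not be closed in $X^X$,
and taking closures does not preserve intersections in general.

The lattice of all clones on $X$ is algebraic, and it contains every
algebraic lattice with at most $2^{\aleph_0}$ compact elements as a complete
sublattice \cite{Pin07}. M.~Pinsker and S.~Shelah \cite{PS13} proved the same
for the lattice of all transformation monoids. The lattice $\Cll$, however,
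is not algebraic, and M.~Goldstern and M.~Pinsker asked which lattices it
contains as sublattices \cite[Problem V]{GP08}. The following was known.

\begin{thm}[M.~Pinsker \cite{Pin08,Pin10}]\label{THM:known}
\leavevmode
\begin{enumerate}
\item Every algebraic lattice with countably many compact elements is a
complete sublattice of $\Cll$.
\item The lattice $M_{2^{\aleph_0}}$, an antichain of size continuum with a
top and a bottom added, is a sublattice of $\Cll$.
\item There is an injection preserving all joins from $\Cll$ into an
algebraic lattice with countably many compact elements. In particular,
$\Cll$ is isomorphic to a suborder of $\Pow(\omega)$.
\end{enumerate}
\end{thm}

The first statement rests on a theorem of J.~T\r{u}ma \cite{Tum89}. In view of
the third, Pinsker asked in \cite{Pin08} whether every lattice with an order
embedding into $\Pow(\omega)$ has a lattice embedding into $\Cll$.

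\subsection{The intervals}

By a \emph{Polish algebra} we mean a complete separable metric space $(A,d)$
with countably many continuous finitary operations, constants being allowed.
Its closed subalgebras form a complete lattice $\Sub(A)$. If there are no
constants, the empty set counts as a subalgebra.

\begin{defn}
An operation $\varphi:A^k\to A$ is \emph{stepwise uniformly continuous} iff
$$
\forall\eps\ \exists\delta_1\,\forall x_1\ \exists\delta_2\,\forall x_2\
\ldots\ \exists\delta_k\,\forall x_k
$$
we have $d(\varphi(x_1,\ldots,x_k),\varphi(y_1,\ldots,y_k))<\eps$ whenever
$d(x_i,y_i)<\delta_i$ for all $i$. Here $\eps$ and the $\delta_i$ are positive
reals. A Polish algebra is \emph{stepwise} iff all its operations have this
property.
\end{defn}

Choosing all $\delta_i$ before the $x_i$ would give uniform continuity, and
choosing them after the $x_i$ would give continuity. We shall prove

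\begin{thm}\label{THM:intervals}
The following are equivalent for a lattice $L$.
\begin{enumerate}
\item $L$ is isomorphic to an interval of $\Cll$.
\item $L$ is isomorphic to an interval of $\Mol$.
\item $L$ is isomorphic to $\Sub(A)$ for a stepwise Polish algebra $A$.
\end{enumerate}
\end{thm}

\begin{cor}\label{COR:examples}
Each of the following is isomorphic to an interval of $\Cll$: any algebraic
lattice with countably many compact elements, the lattice of closed subsets
of a Polish space, and the lattice of closed subspaces of a separable Banach
space.
\end{cor}

For the first, represent the lattice as the subalgebra lattice of a countable
algebra with countably many operations \cite{BF48}, and use the discrete
metric. For the second take no operations, and for the third take addition
and a countable dense set of scalars.

Polish groups need not be stepwise algebras. Nevertheless we have

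\begin{thm}\label{THM:groups}
For every Polish group $G$, the lattice $\Sub(G)$ of its closed subgroups is
isomorphic to an interval of $\Cll$.
\end{thm}

\subsection{The sublattices}

An embedding of complete lattices is \emph{complete} iff it preserves the
meets and joins of all non-empty families.

\begin{thm}\label{THM:sublattices}
The following are equivalent for a lattice $L$.
\begin{enumerate}
\item $L$ embeds into $\Cll$.
\item $L$ embeds into $\Mol$.
\item $L$ embeds into $\Grl$.
\item $L$ embeds into $\Sub(G)$ for some Polish group $G$.
\item $L$ embeds into $\Sub(A)$ for some stepwise Polish algebra $A$.
\end{enumerate}
The same holds for complete lattices and complete embeddings.
\end{thm}

In particular, the closed subgroup lattice of every Polish group is a
complete sublattice of that of $\Sym(X)$, even when the group is connected.
Theorems \ref{THM:intervals} and \ref{THM:sublattices} are representation
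theorems; they do not give lattice-theoretic axioms for these classes.

\subsection{Lattices which do not embed}

For a separable metrizable space $T$ let $\F(T)$ be the lattice of its closed
subsets. Fix a countable base of $T$. Sending a closed set to the set of basic
open sets which it meets is injective and turns arbitrary joins into unions.
So $\F(T)$ satisfies the conclusion of Theorem \ref{THM:known}~(3). Recall that
$T$ is \emph{analytic} iff it is empty or a continuous image of
$\omega^\omega$.

\begin{thm}\label{THM:analytic}
$\F(T)$ embeds into $\Cll$ iff $T$ is analytic.
\end{thm}

Only $2^{\aleph_0}$ sets of reals are analytic. Hence the answer to Pinsker's
question is negative, even for distributive lattices which are isomorphic to
families of subsets of $\omega$ closed under arbitrary unions.

Our last theorem gives a counterexample of a different kind, and it shows that
the word ``stepwise'' is needed in Theorems \ref{THM:intervals} and
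\ref{THM:sublattices}.

\begin{thm}\label{THM:sharp}
There is a Polish algebra $A$ such that $\Sub(A)$ does not embed into $\Cll$.
\end{thm}

\subsection{Notation}

We work in ZFC. The length of a finite sequence $s$ is $|s|$, and $p\rest n$ is
the initial segment of $p$ of length $n$. The restriction of a function $u$ to a
set $I$ is $u\rest I$. We fix an enumeration $X=\{x_0,x_1,\ldots\}$. For the
basic facts on Polish spaces and Baire category we refer to \cite{Kec95}.

\section{The proof of Theorem \ref{THM:intervals}}

We have already seen that (2) implies (1). That (1) implies (3) is Proposition
\ref{PROP:toAlgebra}, and Propositions \ref{PROP:names} and
\ref{PROP:brackets} lead from (3) to (2).

\subsection{From intervals to algebras}

\begin{prop}\label{PROP:toAlgebra}
Every interval $[\C,\D]$ of $\Cll$ is of the form $\Sub(A)$ for a stepwise
Polish algebra $A$.
\end{prop}
\begin{proof}
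Let $A=\D$, and enumerate each $X^n$ in order type $\omega$. Operations of
different arities have distance $1$. Two operations of the same arity which
first differ at the $j$-th tuple, $j\geq1$, have distance $2^{-j}$. This metric
is complete and induces the given topology.

As constants take a countable dense subset of $\C$. For $n,m\geq1$ let
$\gamma_{n,m}(g_1,\ldots,g_n,f)$ be $f(g_1,\ldots,g_n)$ if $f$ is $n$-ary and all
$g_i$ are $m$-ary, and $g_1$ otherwise. The closed subalgebras are then the
local clones between $\C$ and $\D$.

Given $\eps$, choose $j$ with $2^{-j}<\eps$ and set
$\delta_1=\ldots=\delta_n=2^{-j}$. These tolerances fix the arities of the $g_i$
and their values on the first $j$ tuples. Once the $g_i$ are given, only the
arity of $f$ and finitely many of its values matter, and a suitable
$\delta_{n+1}$ fixes those.
\end{proof}

\subsection{Names}

Let $\Sigma$ be a countable set and $B\subseteq\Sigma^\omega$ closed. For a
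finite sequence $s$, write $[s]$ for the set of elements of $B$ extending $s$.

\begin{defn}
A function $g$ from $B^k$ to a countable set is \emph{sequential} iff there are
natural numbers $\nu(s_1,\ldots,s_i)$, defined for all $0\leq i<k$ and all
finite sequences $s_1,\ldots,s_i$, such that $g$ is constant on
$[s_1]\times\cdots\times[s_k]$ whenever
$$
|s_{i+1}|\geq\nu(s_1,\ldots,s_i)\quad\text{for all }i<k.
$$
An operation on $B$ is \emph{sequential} iff each of its coordinates is. A
\emph{sequential algebra} is such a set $B$ with countably many sequential
operations.
\end{defn}

In words, $g$ can be computed as follows. We read a fixed finite part of the
first argument, then a finite part of the second which is selected according
to what we have seen, and so on. We never return to an earlier argument. Any
such procedure yields numbers $\nu$, since surplus entries of the $s_i$ can be
ignored. Taking maxima, we see that if $\Phi$ is a sequential operation, then
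$(p_1,\ldots,p_k)\mapsto\Phi(p_1,\ldots,p_k)\rest l$ is sequential for every $l$.

We now replace points by sequences of formal balls, as is customary in
computable analysis \cite{Wei00}. Let $(A,d)$ be a complete separable metric
space with a countable dense subset $D$. A \emph{name} is a sequence $p$ of
pairs $p(m)=(c_m,r_m)$, with $c_m\in D$ and $r_m$ rational, such that
$$
0<r_m\leq2^{-m}\quad\text{and}\quad d(c_m,c_{m+1})+r_{m+1}<r_m
\qquad(m\in\omega).
$$
The set $\N$ of names is closed in $(D\times\mathbb Q)^\omega$. Set
$\rho(p)=\lim c_m$. If $s$ is a non-empty initial segment of a name and $(c,r)$ is
its last entry, we write $U(s)=\{x\in A:d(c,x)<r\}$. The sets $U(p\rest n)$
decrease and contain $\rho(p)$.

Conversely, every $x\in U(s)$ has a name extending $s$. To add one more entry,
choose a small rational $r'$ with $d(c,x)+2r'<r$ and then $c'\in D$ with
$d(c',x)<r'$. Thus $\rho$ maps $[s]$ onto $U(s)$, so it is continuous, open and
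onto.

Let $s$ be as above and $k\geq|s|$. We say that a name $p$ \emph{passes the test}
$(s,k)$ iff $d(c,c_k)+r_k<r$. Define
$$
R_{s,k}(p)=\begin{cases}
s^\frown(p(k),p(k+1),\ldots)&\text{if $p$ passes the test,}\\
p&\text{otherwise.}
\end{cases}
$$
This is a sequential operation on $\N$, and $\rho(R_{s,k}(p))=\rho(p)$. If
$\rho(p)\in U(s)$, then $p$ passes the test for all large $k$.

\begin{lem}\label{LEM:lift}
For every stepwise uniformly continuous $\varphi:A^k\to A$ there is a
sequential $\Phi:\N^k\to\N$ with
$\rho(\Phi(p_1,\ldots,p_k))=\varphi(\rho(p_1),\ldots,\rho(p_k))$.
\end{lem}
\begin{proof}
Fix $m$, let $\eps=2^{-m-3}$, and fix choices for the existential quantifiers in
the definition. Read an initial segment $s_1$ of $p_1$ whose length guarantees
that $U(s_1)$ has radius less than $\delta_1$, and let $y_1$ be the centre of
this ball. The point $y_1$ determines $\delta_2$. Treat $p_2$ in the same way,
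and continue.

At the end we have points $y_1,\ldots,y_k$ such that $\varphi(y_1,\ldots,y_k)$ is
within $\eps$ of $z=\varphi(\rho(p_1),\ldots,\rho(p_k))$. Let $c_m$ be the first
element of $D$, in a fixed enumeration, within $\eps$ of
$\varphi(y_1,\ldots,y_k)$. Set $\Phi(p_1,\ldots,p_k)(m)=(c_m,2^{-m})$. Then
$d(c_m,z)<2^{-m-2}$ for all $m$. Since
$2^{-m-2}+2^{-m-3}+2^{-m-1}<2^{-m}$, we have defined a name of $z$.
\end{proof}

\begin{prop}\label{PROP:names}
For every stepwise Polish algebra $A$ there is a sequential algebra with an
isomorphic lattice of closed subalgebras.
\end{prop}
\begin{proof}
Equip $\N$ with all $R_{s,k}$ and with one lift $\Phi$ of each operation of $A$.
If $S\in\Sub(A)$, then $\rho^{-1}[S]\in\Sub(\N)$.

Conversely, let $S'\in\Sub(\N)$, let $p\in S'$, and let $q$ be another name of
$\rho(p)$. For every $n\geq1$ and all large $k$, the element
$R_{q\rest n,k}(p)$ of $S'$ extends $q\rest n$. Hence $q\in S'$. So
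$S'=\rho^{-1}[S]$ for a set $S\subseteq A$. This set is a subalgebra, and it is
closed because $\rho$ is open and onto.
\end{proof}

\subsection{Brackets}

Fix a sequential algebra $B$. Our aim is a monoid in which the operations of
$B$ become products, and in which every element carries a recoverable list of
elements of $B$.

Let $(\Phi_n)_{n\in\omega}$ be a list in which every operation of $B$ and every
projection occurs infinitely often, and let $k_n$ be the arity of $\Phi_n$. We
consider finite words whose symbols are the elements of $B$, called
\emph{letters}, and the \emph{brackets} $[_n$ and $]_n$ for $n\in\omega$. The
\emph{shape} of a word is obtained by replacing all its letters by one dummy
symbol.

By induction on length, call a word a \emph{redex} iff it has the form
$[_n\,u\,]_n$, where
\begin{itemize}
\item no factor of $u$ is a redex,
\item all brackets in $u$ have index less than $n$, and
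\item $u$ contains exactly $k_n$ occurrences of letters, say $p_1,\ldots,p_{k_n}$
from left to right.
\end{itemize}
To \emph{reduce} this redex is to replace it by the letter
$\Phi_n(p_1,\ldots,p_{k_n})$. A word is \emph{reduced} iff none of its factors is
a redex; this depends only on its shape.

Two distinct occurrences of redexes in a word are disjoint. By the first
condition, neither lies in the interior of the other. By the second, they
cannot share an end bracket, and they cannot cross, for then each of the two
indices would be smaller than the other. Hence any two reductions commute.
Since reductions shorten words, every word has a unique reduced form.

The reduced words therefore form a monoid $W$, in which $v\cdot w$ is the
reduced form of $vw$. The reduced words of a given shape form a power of $B$,
and we give $W$ the sum topology. On words of two fixed shapes, multiplication
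is given by fixed term operations of $B$. Thus it is continuous.

\begin{lem}\label{LEM:interval}
The closed submonoids of $W$ containing all brackets form a lattice isomorphic
to $\Sub(B)$.
\end{lem}
\begin{proof}
For $S\in\Sub(B)$, the set $W_S$ of reduced words with all letters in $S$ is such
a submonoid, and $S\mapsto W_S$ is an order embedding.

Let $M$ be any such submonoid, and let $S$ be the set of letters which belong to
$M$ as words of length one. It is closed. It is a subalgebra, because
$[_n\,p_1\ldots p_{k_n}]_n$ reduces to $\Phi_n(p_1,\ldots,p_{k_n})$. Clearly
$W_S\subseteq M$. Now let $w\in M$ have the letters $p_1,\ldots,p_k$, and let
$1\leq i\leq k$. Choose $n$ above all indices in $w$ such that $\Phi_n$ is the
$i$-th $k$-ary projection. Then $[_n\cdot w\cdot{]_n}=p_i$, so $p_i\in S$. Hence
$M=W_S$.
\end{proof}

It remains to represent $W$ on a countable set. We do this by cutting off each
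letter at a length which depends only on what stands to its left.

Let $\nu_{n,l}$ witness that $\Phi_n(\cdot)\rest l$ is sequential. For
$m\in\omega$ and $w\in W$ we define a number $\lambda_m(w)$ and the
\emph{truncation} $\tau_m(w)$ by induction on $|w|$. The word $\tau_m(w)$ arises
from $w$ by replacing each occurrence of a letter $p$ by $p\rest\lambda_m(v)$,
where $v$ is the part of $w$ preceding that occurrence. The number
$\lambda_m(w)$ is the least $\lambda\geq m$ such that
$$
\lambda\geq\nu_{n,\lambda_m(v)}(s_1,\ldots,s_i)
$$
whenever $w=v\,[_n\,u$, the word $u$ has $i<k_n$ letters, and $s_1,\ldots,s_i$ are
their truncations in $\tau_m(w)$.

By induction, $\lambda_m(w)$ is determined by $m$ and $\tau_m(w)$, and $\tau_m$ is
locally constant. Moreover, $\tau_m$ takes only countably many values.

\begin{lem}\label{LEM:congruence}
If $\tau_m(v)=\tau_m(v')$, then $\tau_m(v\cdot w)=\tau_m(v'\cdot w)$ for all
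$w\in W$.
\end{lem}
\begin{proof}
We may assume that $w$ is a single symbol. The words $v$ and $v'$ have the same
shape, and the assertion is immediate if $vw$ is reduced.

Otherwise $vw=v_0\,[_n\,u\,]_n$ ends with a redex. Let $p_1,\ldots,p_k$ be the
letters of $u$. Then $v\cdot w=v_0\,\Phi_n(p_1,\ldots,p_k)$; this word is reduced
since every redex ends with a bracket. Put $l=\lambda_m(v_0)$. By the definition
of $\lambda_m$, the truncations $s_i$ of the $p_i$ in $\tau_m(v)$ satisfy
$|s_{i+1}|\geq\nu_{n,l}(s_1,\ldots,s_i)$ for all $i<k$. So they determine
$\Phi_n(p_1,\ldots,p_k)\rest l$. Thus $\tau_m(v\cdot w)$ is determined by
$\tau_m(v)$.
\end{proof}

\begin{prop}\label{PROP:brackets}
If $B$ is a sequential algebra, then $\Sub(B)$ is isomorphic to an interval of
$\Mol$.
\end{prop}
\begin{proof}
Identify $X$ with the countably infinite set of all pairs $(m,\tau_m(v))$. By
Lemma \ref{LEM:congruence}, every $w\in W$ induces a map
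$$
h(w):(m,\tau_m(v))\mapsto(m,\tau_m(v\cdot w)).
$$
The map $h:W\to X^X$ is continuous, sends the empty word to the identity, and
satisfies $h(v\cdot w)=h(w)\circ h(v)$.

Taking $v$ empty, we see that $h(w)$ determines all $\tau_m(w)$. Since
$\lambda_m\geq m$, it follows that $h$ is injective. For the same reason, if
$h(w_j)$ converges in $X^X$, then the shape of $w_j$ is eventually constant and
each of its letters converges. As $B$ is closed, $w_j$ converges in $W$.

Hence $h$ is a homeomorphism onto a closed submonoid of $X^X$, and it matches
the closed submonoids of $W$ with those of $h[W]$. Now apply Lemma
\ref{LEM:interval}.
\end{proof}

\section{The proof of Theorem \ref{THM:groups}}

\subsection{The left completion}

Let $d$ be a compatible left-invariant metric on the Polish group $G$, and let
$\widehat G$ be the completion of $(G,d)$. We use the standard fact that
$d(g,h)+d(g^{-1},h^{-1})$ is a complete metric on $G$
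\cite[Section 1.2]{BK96}.

Left multiplications in $G$ are isometries, and right multiplications are
uniformly continuous. The product therefore extends to $\widehat G$, which
becomes a topological monoid with the same two properties. The inequality
$$
d(ab,a'b')\leq d(b,b')+d(ab,a'b)
$$
shows that $(b,a)\mapsto ab$ is stepwise uniformly continuous.

Call a closed submonoid $M$ of $\widehat G$ \emph{balanced} iff for all $a\in M$
and $\eps>0$ there is $b\in M$ with $d(ba,1)<\eps$. The next lemma is a familiar
Baire category argument.

\begin{lem}\label{LEM:balanced}
Taking closures in $\widehat G$ is an order isomorphism from $\Sub(G)$ onto the
set of balanced closed submonoids.
\end{lem}
\begin{proof}
The closure of $H\in\Sub(G)$ meets $G$ in $H$. It is balanced, because
$d(h^{-1}a,1)=d(a,h)$ for $h\in H$.

Now let $M$ be balanced. We claim that the relatively open set
$$
O_\eps=\{c\in M:\ d(cb,1)<\eps\text{ for some }b\in M\}
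$$
is dense in $M$. Given $a\in M$ and $\eta>0$, choose $b\in M$ with $d(ba,1)<\eta$.
Then choose $c\in M$ with $cb$ so close to $1$ that $d(cb,1)<\eps$ and
$d(cba,a)<\eta$. Since $d(c,cba)=d(1,ba)$, we get $d(c,a)<2\eta$, which proves
the claim.

By Baire's theorem, the elements $a$ lying in all $O_\eps$ are dense in $M$. For
such an $a$ there are $b_n\in M$ with $ab_n\to1$. As
$d(b_n,b_m)=d(ab_n,ab_m)$, the $b_n$ converge to some $b\in M$, and $ab=1$.
Take $g_n\in G$ converging to $a$. Then $d(g_n^{-1},b)=d(1,g_nb)\to0$. So both
$(g_n)$ and $(g_n^{-1})$ are Cauchy, whence $a\in G$ and $b=a^{-1}$. Thus the
closed subgroup $\{g\in G:g,g^{-1}\in M\}$ is dense in $M$.
\end{proof}

\subsection{Certificates}

The intersection of two balanced monoids need not be balanced. We therefore
work with sequences of elements which carry a proof that they generate a
balanced monoid.

Let $\N$ be the space of names for $\widehat G$. Lemma \ref{LEM:lift} provides
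a product $p*q$ on $\N$ with $\rho(p*q)=\rho(p)\rho(q)$, which is sequential
when $q$ is read first.

Let $P=(p_j)_{j\in\omega}$ be a sequence of names. A \emph{certificate} for
$(j,k)$ is a pair $(w,t)$, with $w=(i_1,\ldots,i_n)$ a finite sequence of natural
numbers and $t\geq1$, such that
\begin{equation}\label{EQ:certificate}
U(p_{i_1}\rest t)\cdots U(p_{i_n}\rest t)\cdot U(p_j\rest t)\subseteq
\{a\in\widehat G:d(a,1)<2^{-k}\}.
\end{equation}
It remains a certificate if $t$ is increased.

Let $B$ be the set of all pairs $(P,\sigma)$ such that $\sigma$ assigns a
certificate to every $(j,k)\in\omega^2$. We call the $\rho(p_j)$ the
\emph{points} of $(P,\sigma)$. The \emph{coordinates} of $(P,\sigma)$ are the
$p_j(m)$ and the $\sigma(j,k)$. Once $(w,t)$ is fixed, (\ref{EQ:certificate})
depends on finitely many coordinates. So after enumerating the coordinates, $B$
is a closed subset of some $\Sigma^\omega$. We give it three kinds of
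operations.

\medskip\noindent\textbf{A constant.} This is any element of $B$ all of whose
points equal $1$.

\medskip\noindent\textbf{The product.} Its first argument is $(Q,\tau)$ and its
second is $(P,\sigma)$. The names of the result are
$$
r_0=p_0*q_0,\qquad r_{2j+1}=p_j,\qquad r_{2j+2}=q_j .
$$
For the old names we copy the old certificates, renumbering the indices.

To certify $(0,k)$, put $m=k+3$ and let $c$ be the centre in $q_0(m)$. Choose $l$,
depending only on $c$ and $m$, such that $d(e,1)<2^{-l}$ implies
$d(ec,c)<2^{-m}$. If $\tau(0,m)=(v,t_1)$ and $\sigma(0,l)=(u,t_2)$, we use the
renumbered concatenation $vu$ together with $t=\max(t_1,t_2,m+1)$.

Let us check (\ref{EQ:certificate}). Write $x=\rho(p_0)$ and $y=\rho(q_0)$. Let
$v'$ and $u'$ lie in the products of balls belonging to $v$ and $u$, and let
$z\in U(r_0\rest t)$. For $e=u'x$ we have $d(e,1)<2^{-l}$, and so
$$
d(ey,y)\leq d(y,c)+d(ec,c)+d(c,y)<3\cdot2^{-m}.
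$$
By left invariance,
$$
d(v'u'z,1)\leq d(z,xy)+d(ey,y)+d(v'y,1)<(2+3+1)\,2^{-m}<2^{-k}.
$$
Each coordinate of the result is obtained by reading fixed coordinates of
$(Q,\tau)$, and afterwards coordinates of $(P,\sigma)$ selected by their values.
Hence the product is sequential.

\medskip\noindent\textbf{The edits.} An edit is specified by the following
finite data:
\begin{itemize}
\item numbers $1\leq n\leq\kappa$ and $i_0,\ldots,i_{n-1}$;
\item initial segments $s_0,\ldots,s_{n-1}$ of names, each of length $n$;
\item a function $\sigma_0$ on a finite set of pairs $(j,k)$ with $j<n$. Its values
$(w,t)$ must involve only indices below $n$, have $t\leq n$, and satisfy
(\ref{EQ:certificate}) with the $s_i$ in place of the $p_i$.
\end{itemize}
The edit leaves $(Q,\tau)$ unchanged unless $q_{i_j}$ passes the test
$(s_j,\kappa)$ for every $j<n$. In that case the names of the result are
$$
r_j=R_{s_j,\kappa}(q_{i_j})\quad(j<n),\qquad r_{n+i}=q_i\quad(i\in\omega).
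$$
The certificates for the $r_{n+i}$ are copied, with indices shifted by $n$.

For $j<n$ we use $\sigma_0(j,k)$ if it is defined. If it is not, and
$\tau(i_j,k)=(w,t)$, we use the shifted $w$ together with $n+t$. This is a
certificate, since $U(r_j\rest(n+t))\subseteq U(q_{i_j}\rest t)$.

Each coordinate of the result depends on a fixed finite set of coordinates, so
edits are sequential. They do not change the set of points.

\begin{lem}\label{LEM:certified}
For a balanced closed submonoid $M$ of $\widehat G$, let $B_M$ consist of the
elements of $B$ whose points lie in $M$. Then $M\mapsto B_M$ is an order
isomorphism onto $\Sub(B)$.
\end{lem}
\begin{proof}
Clearly $B_M$ is a closed subalgebra. Every element of $M$ lies in a countable
subset of $M$ which contains, for each of its members $a$ and each $k$, some $b$
with $d(ba,1)<2^{-k}$. Choose names for the members of this subset. By
continuity of the product, they admit certificates. So $M$ is exactly the set of
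points of elements of $B_M$, and our map is an order embedding.

Let $S\in\Sub(B)$, and let $M_0$ be the set of points of elements of $S$. An edit
can move any point to position $0$. Using the product and the constant, we find
that $M_0$ is a monoid, and that any finitely many members of $M_0$ are points of
a single element of $S$. The certificates and the inequality
$d(ba,1)\leq d(a,a_0)+d(ba_0,1)$ show that the closure $M$ of $M_0$ is balanced.
We have $S\subseteq B_M$.

For the other inclusion, take $(P,\sigma)\in B_M$ and a finite set of
coordinates. Let $\sigma_0$ be the restriction of $\sigma$ to the pairs among
them. Choose $n$ so large that all $p_j(m)$ among them have $j,m<n$, and that
$\sigma_0$ is admissible for an edit with $s_j=p_j\rest n$.

Each ball $U(s_j)$ meets $M$, hence $M_0$. So there are $(Q,\tau)\in S$ and
indices $i_j$ with $\rho(q_{i_j})\in U(s_j)$ for all $j<n$. For large $\kappa$ all
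tests are passed, and the edit produces an element of $S$ which agrees with
$(P,\sigma)$ on the given coordinates. Since $S$ is closed, $(P,\sigma)\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:groups}]
Lemmas \ref{LEM:balanced} and \ref{LEM:certified} give $\Sub(G)\cong\Sub(B)$, and
Proposition \ref{PROP:brackets} applies to $B$.
\end{proof}

\section{The proof of Theorem \ref{THM:sublattices}}

What is still missing is a complete embedding of $\Mol$ into $\Grl$. We pass from
monoids to rings, and from rings to groups.

\subsection{From monoids to rings}

Let $V$ be the vector space over the two-element field with basis
$\bigcup_{n\geq1}X^n$. Each $f\in X^X$ acts componentwise on tuples and so
induces a linear map $\tilde f$ of $V$. We regard $V$ as discrete and give its
endomorphism ring the topology of pointwise convergence. For $M\in\Mol$, let
$R_M$ be the closure of the linear span of $\{\tilde f:f\in M\}$. This is a closed
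subring containing the identity.

\begin{lem}\label{LEM:rings}
We have $\tilde f\in R_M$ iff $f\in M$. Moreover, $M\mapsto R_M$ preserves
intersections of non-empty families.
\end{lem}
\begin{proof}
Let $e_n=(x_0,\ldots,x_{n-1})$ and $r\in R_{X^X}$. Then $r(e_n)$ is the sum of a
finite set $T_n\subseteq X^n$. Any map $X^n\to X^k$ which selects coordinates
induces a linear map commuting with every $\tilde f$, and therefore with $r$.

This has two consequences. First, $r(e_n)$ determines $r$ on all tuples with
entries in $\{x_0,\ldots,x_{n-1}\}$. Secondly, every tuple in $T_n$ extends to a
tuple in $T_{n+1}$. Put
$$
K(r)=\{f\in X^X: f(e_n)\in T_n\text{ for all }n\}.
$$
We claim that $r\in R_M$ iff $K(r)\subseteq M$.

If $r\in R_M$, then each tuple in $T_n$ equals $f(e_n)$ for some $f\in M$. As $M$
is closed, $K(r)\subseteq M$. Conversely, by the second consequence we can pick
for each $t\in T_n$ some $f_t\in K(r)$ with $f_t(e_n)=t$. By the first, the sums
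$\sum_{t\in T_n}\tilde f_t$ converge to $r$.

Both assertions follow from the claim, the first because $K(\tilde f)=\{f\}$.
\end{proof}

\subsection{From rings to groups}

Let $V^{(\omega)}$ be the direct sum of countably many copies of $V$. It is a
countable set. A linear map $F$ of $V^{(\omega)}$ has matrix entries $F_{ij}$, which
are endomorphisms of $V$. Let $\Gamma_M$ be the set of linear bijections $F$ such
that all entries of $F$ and of $F^{-1}$ lie in $R_M$.

An entry of a product is a pointwise finite sum of products of entries, and
hence a limit of finite such sums. Thus $\Gamma_M$ is a group. It is closed in
$\Sym(V^{(\omega)})$.

For $i\neq j$, let $E_{ij}(r)$ be the involution which adds $r(v_j)$ to the $i$-th
component of $v$. The end of the following proof is a local form of Whitehead's
lemma \cite{Mil71}; the same device is used in reversible computation
\cite{Ben73}.

\begin{prop}\label{PROP:permutations}
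The map $M\mapsto\Gamma_M$ is a complete embedding of $\Mol$ into the lattice of
closed subgroups of $\Sym(V^{(\omega)})$.
\end{prop}
\begin{proof}
By Lemma \ref{LEM:rings}, the map preserves meets. It is injective, since
$E_{01}(\tilde f)\in\Gamma_M$ iff $f\in M$.

Let $M$ be the join of a non-empty family $(M_\alpha)$, and let $\Delta$ be the
closed group generated by the $\Gamma_{M_\alpha}$. We have to show
$\Gamma_M\subseteq\Delta$. The set of all $r$ such that $E_{ij}(r)\in\Delta$ for all
$i\neq j$ is closed. It is a subring, because
$$
E_{ij}(r)E_{ij}(r')=E_{ij}(r+r')\quad\text{and}\quad
[E_{il}(r),E_{lj}(r')]=E_{ij}(rr')
$$
for distinct $i,j,l$. As it contains all $R_{M_\alpha}$, it contains $R_M$.

Now let $F\in\Gamma_M$ and let $Y\subseteq V^{(\omega)}$ be finite. Choose $n$ such
that $Y$ and $F[Y]$ lie in the sum $V^n$ of the first $n$ copies of $V$. Let $P$ and
$Q$ be the upper left $n\times n$ corners of $F$ and $F^{-1}$. Then $Py=Fy$ and
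$QFy=y$ for all $y\in Y$.

On the sum $V^n\oplus V^n$ of the first $2n$ copies, consider the four maps sending
$(u,v)$ to
$$
(u,v+Pu),\qquad(u+Qv,v),\qquad(u+v,v),\qquad(u,u+v),
$$
each extended by the identity on the other copies. They are products of maps
$E_{ij}(r)$ with $r\in R_M$, so they belong to $\Delta$. Applied in this order, they
act on $y\in Y$ by
$$
(y,0)\mapsto(y,Fy)\mapsto(0,Fy)\mapsto(Fy,Fy)\mapsto(Fy,0).
$$
So an element of $\Delta$ agrees with $F$ on $Y$. Hence $F\in\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:sublattices}]
Theorem \ref{THM:intervals} gives (1)$\Rightarrow$(5)$\Rightarrow$(2), and
Proposition \ref{PROP:permutations} gives (2)$\Rightarrow$(3). The implication
(3)$\Rightarrow$(4) is trivial, and (4)$\Rightarrow$(1) is Theorem
\ref{THM:groups}. All embeddings used along the way are complete.
\end{proof}

\section{The proof of Theorem \ref{THM:analytic}}

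The case $T=\emptyset$ is trivial. If $T$ is a continuous image of
$\omega^\omega$, then taking preimages embeds $\F(T)$ into $\F(\omega^\omega)$, and
Corollary \ref{COR:examples} applies.

Conversely, let $\phi:\F(T)\to\Cll$ be a lattice embedding. Regard $T$ as a subspace
of a Polish space $\overline T$. The set $Z=\OO\setminus\phi(\emptyset)$ is open in
$\OO$, hence Polish. For each $t\in T$ choose $f_t\in\phi(\{t\})\cap Z$, and let $K$
be the closure of $\{(t,f_t):t\in T\}$ in $\overline T\times Z$. It suffices to
show that $T$ is the projection of $K$.

Suppose that $(t,f)\in K$ and $t\notin T$. Then there are pairwise distinct
$t_n\in T$ with $t_n\to t$ and $f_{t_n}\to f$. The sets
$E_0=\{t_{2n}:n\in\omega\}$ and $E_1=\{t_{2n+1}:n\in\omega\}$ are disjoint and
closed in $T$. Since $\phi(E_0)$ and $\phi(E_1)$ are closed, we obtain
$$
f\in\phi(E_0)\cap\phi(E_1)=\phi(\emptyset),
$$
contradicting $f\in Z$.\qed

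\section{The proof of Theorem \ref{THM:sharp}}

A product of functions consults its factors a bounded number of times. We
construct an algebra in which convergence depends on exchanges of unbounded
length between the two arguments of an operation. The idea is that of pointer
chasing in communication complexity \cite{PS84}.

\subsection{The algebra}

A \emph{node} is a finite $0$-$1$-sequence. For a node $s$, let $I_s$ be the set of
natural numbers whose binary expansion, read from the lowest digit and padded
with zeros, begins with $s$. Each $I_s$ is infinite and is the disjoint union of
$I_{s0}$ and $I_{s1}$.

A \emph{state} is a triple $(i,s,c)$, where $s$ is a node, $i\in I_s$ and
$c\in\omega$. We call $i$ its \emph{index}. Order the countable set $Q$ of states by
$$
(i',s',c')\prec(i,s,c)\quad\text{iff}\quad s\subsetneq s',\ \text{ or }\
s=s'\text{ and }c'<c.
$$
A \emph{labelling} is a function $u$ from a subset of $\omega$ to $Q$. A \emph{run} of
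$u$ is a sequence of states $q_0\succ q_1\succ\cdots$ in which $q_{n+1}$ is the value
of $u$ at the index of $q_n$. The run \emph{starts in} $s$ iff the node of $q_0$
extends or equals $s$; all its indices then lie in $I_s$. Let $A_s$ be the set of
those $u\in Q^{I_s}$ which have no infinite run starting in $s$.

\begin{lem}\label{LEM:sorts}
$A_s$ is a dense $G_\delta$ subset of $Q^{I_s}$. Moreover, $u\in A_s$ iff
$u\rest I_{s0}\in A_{s0}$ and $u\rest I_{s1}\in A_{s1}$.
\end{lem}
\begin{proof}
Fix a first state $q_0$ whose node extends or equals $s$. The set of $u$ whose
maximal run from $q_0$ is finite is open. To see that it is dense, let $p$ be a
finite labelling. Its maximal run from $q_0$ is finite, since the states of a run
are distinct. If the index of the last state $q$ is not yet labelled, label it
with $q$. Then no extension of the labelling can prolong the run.

For the second assertion, note that an infinite run cannot stay at the node $s$
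forever. So if it starts in $s$, one of its tails starts in $s0$ or in $s1$.
\end{proof}

Let $A$ be the topological sum of all $A_s$, with any compatible complete metric.
For each node $s$ we define a continuous operation
$$
t_s(u,v)=\begin{cases}u\cup v&\text{if }u\in A_{s0}\text{ and }v\in A_{s1},\\
u&\text{otherwise.}\end{cases}
$$
The empty set and all singletons are closed subalgebras.

Assume towards a contradiction that $\Sub(A)$ embeds into $\Cll$. By Theorem
\ref{THM:sublattices} there is an embedding $\phi:\Sub(A)\to\Mol$. Write
$M_a=\phi(\{a\})$. For $u\in A_{s0}$ and $v\in A_{s1}$ we have
\begin{equation}\label{EQ:join}
M_{u\cup v}\subseteq M_u\vee M_v .
\end{equation}
We shall find disjoint closed subalgebras $S_0$ and $S_1$ such that
$\phi(S_0)\cap\phi(S_1)\neq\phi(\emptyset)$.

\subsection{Positions}

A \emph{word} is now a finite sequence $w=((s_1,e_1),\ldots,(s_n,e_n))$, where the
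$s_i$ are nodes and the $e_i$ are finite partial functions on $X$. Let $h(w)$ be the
partial function $e_n\circ\cdots\circ e_1$. Let $Z_s(w)$ be the set of all $a\in A_s$
such that for every pair $(s,e)$ in $w$, some element of $M_a$ extends $e$.

For a finite labelling $p$, let $[p]_s$ be the set of all $u\in Q^{I_s}$ extending
$p\rest I_s$. A set is \emph{abundant} in $[p]_s$ iff it is non-meagre in every
non-empty open subset of $[p]_s$. If a set is non-meagre in $[p]_s$, then it
becomes abundant after $p$ is suitably extended within $I_s$. Indeed, otherwise
the basic open sets in which it is meagre would have a dense union in $[p]_s$.
No regularity of the set is needed here.

A \emph{position} is a triple $(F,w,p)$ such that
\begin{itemize}
\item $F$ is a finite set of nodes and the $I_s$, $s\in F$, partition $\omega$;
\item $w$ is a word with nodes in $F$, and $p$ is a finite labelling;
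\item $Z_s(w)$ is abundant in $[p]_s$ for every $s\in F$.
\end{itemize}
Any finite extension of $p$ yields another position.

\begin{lem}\label{LEM:moves}
Let $(F,w,p)$ be a position and $s\in F$. Each of the following changes can be
made in such a way that, after extending $p$ within $I_s$ only, we have a position
again.
\begin{itemize}
\item[(i)] Given $x\in X$ and an occurrence of a pair $(s,e)$ in $w$, extend this $e$
so that $x\in\dom e$.
\item[(ii)] Replace $s$ in $F$ by $s0$ and $s1$, and replace every pair $(s,e)$ in $w$
by a word $w_e$ with nodes in $\{s0,s1\}$ such that $h(w_e)$ extends $e$.
\end{itemize}
In both cases the new $h(w)$ extends the old one.
\end{lem}
\begin{proof}
(i) The set $Z_s(w)$ is the union of the countably many sets $Z_s(w')$ belonging to
the possible values at $x$. One of these is non-meagre in $[p]_s$.

(ii) Let $u\cup v\in Z_s(w)$, with $u\in A_{s0}$ and $v\in A_{s1}$. By
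(\ref{EQ:join}), each $e$ in question is extended by a product of elements of
$M_u\cup M_v$. Restricting the factors to finite sets, we obtain a word $w'$ of the
required form with $u\in Z_{s0}(w')$ and $v\in Z_{s1}(w')$.

There are only countably many words. So for some $w'$, the set
$Z_{s0}(w')\times Z_{s1}(w')$ is non-meagre in $[p]_s=[p]_{s0}\times[p]_{s1}$. Both
factors are then non-meagre, and we extend $p$ to make them abundant.
\end{proof}

\subsection{The construction}

For every $a\in A_\emptyset$, the monoid $M_a$ properly contains the closed set
$\phi(\emptyset)$. So some finite partial function is extended by an element of
$M_a$, but by no element of $\phi(\emptyset)$. One and the same function $e^*$ does
this for a non-meagre set of $a$. We can thus start from a position with
$F=\{\emptyset\}$ and $w=((\emptyset,e^*))$.

At the beginning of stage $\ell\in\omega$, the set $F$ consists of all nodes of
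length $\ell$. The stage has four parts.
\begin{enumerate}
\item Go through $w$ from left to right, applying Lemma \ref{LEM:moves}~(i) at most
$|w|$ times, to achieve $x_\ell\in\dom h(w)$.
\item Extend $p$ so that $\ell\in\dom p$.
\item For each $s\in F$ choose $a_s\in Z_s(w)\cap[p]_s$ such that
$a_s\neq a_r\rest I_s$ for all $r\subsetneq s$. This is possible because a
non-meagre set is infinite.
\item Apply Lemma \ref{LEM:moves}~(ii) to every node of length $\ell$.
\end{enumerate}
Parts 1, 2 and 4 consist of at most $c_\ell=|w|+1+2^\ell$ steps, where $|w|$ is the
length of the word at the beginning of the stage. Each step changes $p$ only
within one set $I_s$ with $|s|=\ell$.

Between these steps we build runs of $p$. At any moment there are finitely many
of them. The indices of their last states, which we call \emph{heads}, are
distinct and lie outside $\dom p$. Call an index \emph{fresh} iff it is neither a
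head nor in $\dom p$. The runs are handled one at a time, by two rules.
\begin{itemize}
\item At the beginning of stage $\ell\geq1$, prolong each existing run. If its head
$i$ lies in $I_r$, where $|r|=\ell-1$, set $p(i)=(i',r,c_\ell)$ with a fresh
$i'\in I_r$. Then start, for every node $r$ of length $\ell-1$, a new run
consisting of one state $(i,r,c_\ell)$ with $i$ fresh.
\item Before a step which concerns $I_s$, move every head out of $I_s$. If a run ends
with $(i,r,c)$ and $i\in I_s$, set $p(i)=(i',r,c-1)$ with a fresh
$i'\in I_r\setminus I_s$.
\end{itemize}
The first rule does prolong a run, since the new node properly extends the
previous one. In the second rule $|r|=\ell-1$, so $I_r\setminus I_s$ is infinite.
That rule is applied to each run at most $c_\ell$ times during the stage, so the
third component never drops below $0$. The steps themselves never label a head.

Let $u^*$ be the union of the labellings $p$, and let $g$ be the union of the partial
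functions $h(w)$. Then $u^*\in Q^\omega$ and $g\in X^X$, and we have the following.
\begin{itemize}
\item[(a)] $u^*\rest I_r\notin A_r$ for every node $r$, since the run started at $r$ is
infinite.
\item[(b)] $a_s(i)=u^*(i)$ whenever $i\in I_s$ and $i\leq|s|$.
\item[(c)] For every $\ell$, some product of elements of the $M_{a_s}$ with $|s|=\ell$
agrees with $g$ on $\{x_0,\ldots,x_\ell\}$.
\item[(d)] $g\notin\phi(\emptyset)$, since $g$ extends $e^*$.
\end{itemize}
Let $S_0$ be the closed subalgebra generated by the $a_s$ with $|s|$ even, and $S_1$
the one generated by the $a_s$ with $|s|$ odd.

\begin{lem}\label{LEM:disjoint}
$S_0\cap S_1=\emptyset$.
\end{lem}
\begin{proof}
Let $j\in\{0,1\}$, $u\in S_j\cap A_s$ and $s'\supseteq s$. We claim that there is a node
$r\supseteq s$, comparable with $s'$, such that $|r|\equiv j\pmod 2$ and
$u\rest I_r=a_r$.

The labelling $u$ is a limit of labellings $u_n=\bigcup_{r\in F_n}a_r$. Here $F_n$ is a
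finite set of nodes of the right parity whose sets $I_r$ partition $I_s$. Let $r_n$ be
a shortest node in $F_n$ comparable with $s'$. If some node occurs infinitely often
among the $r_n$, it is as required. Otherwise $|r_n|\to\infty$, and (b) gives
$u\rest I_{s'}=u^*\rest I_{s'}$. But $u\rest I_{s'}\in A_{s'}$ by Lemma \ref{LEM:sorts},
which contradicts (a). This proves the claim.

Now suppose that $u\in S_0\cap S_1\cap A_s$. The claim with $j=0$ and $s'=s$ yields a
node $r$ of even length. With $j=1$ and $s'=r$ it yields a node $r'$ of odd length
comparable with $r$. Both $a_r$ and $a_{r'}$ are restrictions of $u$, so one is a
restriction of the other. This was excluded in part 3 of the construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:sharp}]
The monoids $\phi(S_0)$ and $\phi(S_1)$ are closed, so both contain $g$ by (c). Lemma
\ref{LEM:disjoint} now gives $g\in\phi(S_0\cap S_1)=\phi(\emptyset)$, in contradiction
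to (d).
\end{proof}

\end{document}
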